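# Minimax estimation of the extreme marginal expected shortfall under asymptotic independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Musta proved asymptotic normality for an estimator of the extreme marginal expected shortfall (MES) under asymptotic independence. We construct an estimator that converges strictly faster under their hypotheses. It is asymptotically normal, with an explicit standard error, under weaker hypotheses that include no second-moment condition. We determine the minimax rate over a natural second-order class, including logarithmic factors, and show that the new estimator attains it. We also extend the Cai–Musta theorem for their own estimator.

## 1. The problem and previous results

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$, where $X\ge0$ and the marginal distribution functions $F_1,F_2$ are continuous. Put
$$U=1-F_1(X),\quad V=1-F_2(Y),\quad Q(u)=F_1^{\leftarrow}(1-u),\quad C(u,v)=P(U\le u,V\le v).$$
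The MES is $\theta_p=E[X\mid V\le p]$, and we let $p=p_n\to0$.

Let $\gamma$ be the extreme value index of $X$. Let $\kappa=1/\eta$, where $\eta$ is the Ledford–Tawn coefficient of tail dependence, so that $c_t(x,y):=t^\kappa C(x/t,y/t)\to c(x,y)\in(0,\infty)$. Asymptotic independence corresponds to $\kappa>1$. Write
$$a=\kappa-\gamma,\qquad \xi=1-a,\qquad I_q=q\gamma\int_0^\infty c(x,1)x^{-q\gamma-1}dx,\qquad I=I_1 .$$
Let $R_i,R_i'$ be the ranks of $X_i,Y_i$, with rank 1 for the largest value.

### The Cai–Musta theorem

With $d_n=k/(np)\ge1$, Cai and Musta [1] study
$$\hat\theta_p=d_n^{\,1+\hat\gamma-\hat\kappa}\,\frac1k\sum_{i=1}^nX_i1\{R_i'\le k\}.$$
They prove
$$T_n(\hat\theta_p/\theta_p-1)\xrightarrow{d}N(0,I_2/I^2),\qquad T_n=\sqrt{n(k/n)^\kappa}\to\infty. \tag{1}$$
They assume $0<\gamma<1<\kappa$ and $(k/n)^{(\kappa-1)/2}\log d_n\to0$, together with conditions that include the following.

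- **(B1)** $\xi>0$, $I_q<\infty$ for $q=1,2$ and some $q=q_0>2$, and $\int_1^\infty c(x,1)^2x^{-\gamma-1}dx<\infty$.
- **(B2–3)** $|c_t(x,1)-c(x,1)|=O(t^{-r})\min(x^{\beta_1},x^{\beta_2})$ uniformly in $0<x<t$, where $r>0$, $\beta_1>q_0\gamma$ and $0<\beta_2<\gamma$.
- **(B4)** $\sup_{x>1}|x^{-\gamma}Q(1/(tx))/Q(1/t)-1|$ is bounded by a regularly varying function of index $\rho_1<-(\kappa-1)/2$.
- **(B5)** $k=O(n^\alpha)$ with $1-1/\kappa<\alpha<1-1/(\kappa+2\lambda_*)$, where
$$\lambda_*=\min\{\gamma/2,\ \xi,\ r-\beta_2(1-\gamma),\ -\rho_1-(\kappa-1)/2\}.$$
- **(B6)** $|\hat\gamma-\gamma|+|\hat\kappa-\kappa|=O_P(k^{-1/2})$.

We follow the arXiv version of [1], with two misprints corrected. Its stated variance omits the factor $I_2$ found in its proof. Its B(3) requires $r<\beta_2(1-\gamma)$, whereas its B(5) forces the reverse inequality, which is the form used in [4].

### Other work

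To my knowledge, (1) remains the strongest limit theorem for MES estimation in this model.

- Das and Fasen-Hartmann [3] prove consistency under hidden regular variation.
- Wang, Chen and Li [4] obtain the rate $T_n$ for the tail Gini functional under essentially the same conditions. The recent papers [5, 6] concern CoVaR and CoES.
- For $\kappa=1$, Cai, Einmahl, de Haan and Zhou [2] prove normality when $\gamma<1/2$.
- Normality without a second moment is known in two special settings: univariate expected shortfall [8], and the case where $Y$ is the sum of the components of a nonnegative regularly varying vector containing $X$ [7].
- Minimax bounds are known for univariate tails [9, 10] and for the stable tail dependence function [11]. I know of none for the MES.

## 2. Model, estimator and results

### Model

Except in Theorem 3(c), assume
$$0<\gamma<1,\qquad 1\le\kappa<1+\gamma,\qquad 0<\delta\le\min(1-\gamma,\xi).$$
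Then $\gamma,a\in[\delta,1-\delta]$. Define
$$w(u,v)=u^\gamma v^a\Big(\frac{u\wedge v}{u\vee v}\Big)^{\delta}\ \ge\ (u\wedge v)(u\vee v)^{\kappa-1}. \tag{2}$$
For constants $K,r,\rho>0$ we make two assumptions.

**(M)** For some $d>0$, $\ |Q(u)/(du^{-\gamma})-1|\le Ku^\rho$ for $0<u<1$.

**(D)** For some $c$ homogeneous of degree $\kappa$ with $c(1,1)\ge1/K$,
$$|C(u,v)-c(u,v)|\le K(u\vee v)^r\,w(u,v),\qquad 0<u,v\le1 .$$

Let **(D\*)** denote (D) with the right side replaced by $K(u\wedge v)(u\vee v)^{\kappa-1+r}$. By (2), it implies (D) with $\delta=\min(1-\gamma,\xi)$. Throughout, $\nu$ is any fixed number in $(0,r\wedge\rho)$.

### Estimator

Let $\hat C(u,v)=n^{-1}\sum_i1\{R_i\le nu,\ R_i'\le nv\}$ and $L=\log n$. For a threshold $s\in[1/n,1]$ and $|t|\le L$, set
$$u_t=s^{1-|t|/L}\min(1,e^t),\qquad v_t=s^{1-|t|/L}\min(1,e^{-t}).$$
Given estimators $\hat\gamma,\hat\kappa$ and a positive estimator $\hat Q$ of $Q(p)$, define
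$$\boxed{\ \tilde\theta_p=\hat Q\;p^{\hat\kappa-1}\;\hat\gamma\int_{-L}^{L}\frac{\hat C(u_t,v_t)}{u_t^{\hat\gamma}\,v_t^{\hat\kappa-\hat\gamma}}\,dt.\ } \tag{3}$$

Lemma 2 below gives $\theta_p\sim Q(p)p^{\kappa-1}I$, and $I$ is an integral over rays of $c(u,v)/(u^\gamma v^a)$. This ratio is constant on each ray, so each ray can be given its own threshold. The estimator of [1] uses the line $v=k/n$. Our curve runs from $(1/n,1)$ through $(s,s)$ to $(1,1/n)$. On each half of it, the bounds for bias, sampling error and rank error are log-linear in $t$, so they are controlled by the endpoints.

Our *standard inputs* are the Hill and Weissman estimators and a Hill-type estimator of $\kappa$ in the spirit of [12]. With $X_{(1)}\ge\dots\ge X_{(n)}$, they are
$$\hat\gamma=\frac1k\sum_{i\le k}\log\frac{X_{(i)}}{X_{(k+1)}},\qquad \hat Q=X_{(k+1)}d_n^{\hat\gamma},\qquad \hat\kappa=\frac{\hat C(s,s)}{\int_{1/n}^s\hat C(u,u)\,du/u}. \tag{4}$$
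Undefined ratios are set to 1.

### Results

Put $N=ns^\kappa$, $\Delta=|\hat\gamma-\gamma|+|\hat\kappa-\kappa|$, and
$$A=s^r+N^{-1/2},\qquad B=n^{-\delta},\qquad J=(A\vee B)\Big(1+\frac{L}{1+|\log(A/B)|}\Big).$$

**Theorem 1 (expansion).** Assume (M) and (D). Let $p\to0$, $s\to0$, $N\to\infty$ and $\Delta=o_P(1)$. Then
$$\log\frac{\tilde\theta_p}{\theta_p}=\log\frac{\hat Q}{Q(p)}-(\hat\kappa-\kappa)\log\frac sp+O_P\big(\Delta+J+p^{\delta\wedge\nu}\big).$$

**Theorem 2 (normality without a second moment).** Assume (M) and (D), and use (4). Suppose that
$$np=O(1),\quad k\to\infty,\quad k(k/n)^{2\rho}\to0,\quad N\to\infty,\quad N(s^{2r}+n^{-2\delta})\to0.$$

(a) If $\kappa>1$, then
$$\frac{\log(\tilde\theta_p/\theta_p)}{\hat\sigma_n}\xrightarrow{d}N(0,1),\qquad \hat\sigma_n^2=\frac{\hat\gamma^2\log^2d_n}{k}+\frac{\hat\kappa^2\log^2(s/p)}{n\hat C(s,s)}.$$

(b) If $\kappa=1$, take $\hat\kappa=1$ and $s=k/n$. The same limit holds with $\hat\sigma_n=\hat\gamma\,k^{-1/2}\log d_n$.

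Thus $\tilde\theta_p\exp(\pm z_{1-\alpha/2}\hat\sigma_n)$ is an asymptotic $1-\alpha$ confidence interval for every $\gamma\in(0,1)$.

For the next theorem, fix $r,\rho>0$, $\gamma_0\in(0,1)$, $\kappa_0\ge1$ and $K\ge2^{2+\kappa_0+r}$. Let $\mathcal P_n$ be the set of laws satisfying (M) and (D\*) with $\kappa\ge1$ and $|\gamma-\gamma_0|+|\kappa-\kappa_0|\le1/\log n$. Put
$$\varepsilon_n=\Big(n^{-\frac r{2r+\kappa_0}}+n^{-\frac\rho{2\rho+1}}\Big)\log\frac1p+n^{-(1-\gamma_0)}+n^{-(1+\gamma_0-\kappa_0)}. \tag{5}$$

**Theorem 3 (minimax rate).** Let $np=O(1)$. In (a) and (b), suppose that $\kappa_0<1+\gamma_0$ and $\varepsilon_n\to0$.

(a) With the inputs (4), $s=n^{-1/(2r+\kappa_0)}$ and $k=\lfloor n^{2\rho/(2\rho+1)}\rfloor$,
$$\lim_{M\to\infty}\limsup_n\sup_{P\in\mathcal P_n}P\big(|\log(\tilde\theta_p/\theta_p)|>M\varepsilon_n\big)=0.$$

(b) For some $b>0$, with the infimum taken over all positive estimators,
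$$\liminf_n\ \inf_{\check\theta}\sup_{P\in\mathcal P_n}P\big(|\log(\check\theta/\theta_p)|\ge b\varepsilon_n\big)\ge\tfrac14 .$$

(c) If $\kappa_0\ge1+\gamma_0$, the bound in (b) holds with $\varepsilon_n$ replaced by 1. So the condition $\xi>0$ is necessary for uniform consistency.

**Theorem 4 (comparison with [1]).**

(a) Assume (M), (D) and $\kappa>1$. Suppose that $C(u,v)=O(u^\beta v^{\kappa-\beta})$ on $0<u\le v\le v_0$, for some $\beta>2\gamma$ and $v_0>0$. Then (1) holds whenever
$$p\le k/n\to0,\quad T_n\to\infty,\quad T_n(k/n)^{\delta\wedge\nu}\to0,\quad T_n\Delta\log d_n=o_P(1).$$

(b) The Cai–Musta hypotheses imply those of (a).

(c) Under the Cai–Musta hypotheses, compute (3) with their $\hat\gamma,\hat\kappa$, with $\hat Q=X_{(k+1)}d_n^{\hat\gamma}$, and with $s=n^{-1/(2r+\kappa)}$. Then
$$T_n(\tilde\theta_p/\theta_p-1)\xrightarrow{P}0 .$$
If $\log(1/p)=O(\log n)$, the left side is $O_P(n^{-\epsilon})$ for some $\epsilon>0$.

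Section 8 shows that the hypotheses of (a) are strictly weaker than those of [1].

## 3. Three lemmas

In Sections 3 and 4 and in Lemma 4, we assume (M) and (D). The implied constants there depend only on $K,r,\rho,\nu$ and a positive lower bound for $\delta$. In particular, the law may vary with $n$. We regard $C$ as a distribution function on all of $(0,\infty)^2$.

**Lemma 1.** On $(0,\infty)^2$ we have $c\lesssim w$, $C\lesssim w$ and $|C-c|\lesssim\min\{1,(u\vee v)^r\}\,w$. Also $I\asymp1$.

*Proof.* The function $c$ is the limit of $c_t$, so it is nonnegative and nondecreasing. If $u\vee v\ge1$, then $C\le u\wedge v\le w$ by (2). Hence (D) gives $c\le(K+1)w$ on $\{u\vee v=1\}$, and homogeneity extends this bound everywhere. The other two bounds follow, using (D) when $u\vee v\le1$.

Put $\psi(t)=c(e^t,1)e^{-\gamma t}$. Then
$$I=\gamma\int_{\mathbb R}\psi(t)\,dt,\qquad \psi(t)\lesssim e^{-\delta|t|},\qquad \psi(\log(u/v))=\frac{c(u,v)}{u^\gamma v^a}. \tag{6}$$
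So $I\lesssim1$, and monotonicity gives $I\ge c(1,1)\ge1/K$. ∎

**Lemma 2.** For $0<v\le1$,
$$m(v):=E[X;V\le v]=dI\,v^a\{1+O(v^{\delta\wedge\nu})\}.$$

*Proof.* We have $X=Q(U)$ almost surely, and
$$U^{-\gamma}=\gamma\int_U^\infty u^{-\gamma-1}du,\qquad U^{\rho-\gamma}\le\gamma\int_U^\infty\min(1,u^\rho)u^{-\gamma-1}du .$$
Put $\mu=r\wedge\rho$. By (M), Fubini's theorem and Lemma 1,
$$|m(v)/d-Iv^a|\lesssim\int_0^\infty\min\{1,(u\vee v)^\mu\}\,w(u,v)\frac{du}{u^{\gamma+1}}=v^a\int_{\mathbb R}\min\{1,(ve^{t\vee0})^\mu\}e^{-\delta|t|}dt .$$
If $\delta\ge(\mu+\nu)/2$, bound the minimum by $(ve^{t\vee0})^\nu$. The last integral is then $O(v^\nu)$. Otherwise $\mu-\delta>(\mu-\nu)/2$, and splitting the integral at $t=\log(1/v)$ gives $O(v^\delta)$. ∎

The next lemma controls the effect of ranks up to the boundary of the square, with no differentiability assumption. Let $C_n$ be the empirical distribution function of the unobserved pairs $(U_i,V_i)$.

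**Lemma 3.** For $u,v\in[1/n,1]$,
$$E|\hat C(u,v)-C_n(u,v)|\lesssim w(u,v)\big\{(n(u\wedge v))^{-1/2}+(u\vee v)^r\big\}. \tag{7}$$
Consequently $E\hat C\lesssim w$, and
$$E|\hat C(u,v)-c(u,v)|\lesssim w(u,v)\big\{(n(u\wedge v))^{-1/2}+(u\vee v)^r\big\}+\sqrt{w(u,v)/n}. \tag{8}$$

*Proof.* Let $i=\lfloor nu\rfloor$. Let $U'$ be the $i$th smallest of $U_2,\dots,U_n$, with $U'=1$ if $i=n$. Define $V'$ in the same way from $v$. Then $(U',V')$ is independent of $(X_1,Y_1)$, and almost surely
$$\{R_1\le nu\}=\{U_1\le U'\},\qquad\{R_1'\le nv\}=\{V_1\le V'\}.$$
For $i<n$, $U'$ is Beta$(i,n-i)$. In all cases, therefore,
$$E(U'/u-1)^2\le2/(nu),\qquad E(U'/u)^j\le j!\quad(j\in\mathbb N), \tag{9}$$
and likewise for $V'$.

Let $\Lambda_+$ and $\Lambda_-$ be the maximum and minimum of $1,U'/u,V'/v$. By exchangeability, independence, Lemma 1 and homogeneity,
$$\begin{aligned}E|\hat C-C_n|&\le E\big[C(\Lambda_+u,\Lambda_+v)-C(\Lambda_-u,\Lambda_-v)\big]\\&\lesssim w(u,v)\big\{E(\Lambda_+^\kappa-\Lambda_-^\kappa)+(u\vee v)^rE\Lambda_+^{\kappa+r}\big\}.\end{aligned}$$
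Since $1\le\kappa<2$, we have $\Lambda_+^\kappa-\Lambda_-^\kappa\le2\Lambda_+(|U'/u-1|+|V'/v-1|)$. The Cauchy–Schwarz inequality and (9) now give (7). The remaining claims follow from Lemma 1, $EC_n=C$ and $E|C_n-C|\le\sqrt{C/n}$. ∎

## 4. Proof of Theorem 1

Put $\psi_n(t)=\hat C(u_t,v_t)/(u_t^\gamma v_t^a)$ and $x=|t|/L$. Along the curve, $u_t/v_t=e^t$ and
$$\frac{w(u_t,v_t)}{u_t^\gamma v_t^a}=B^x,\qquad u_t\vee v_t=s^{1-x},\qquad n(u_t\wedge v_t)=(ns)^{1-x}\ge N^{1-x}.$$
Because $\gamma,a\le1-\delta$, we also have
$$nu_t^\gamma v_t^a\ge n\,s^{\kappa(1-x)}n^{-(1-\delta)x}=N^{1-x}B^{-x}.$$
Divide (8) by $u_t^\gamma v_t^a$. Each of its three terms is then at most $A^{1-x}B^x$, so
$$E|\psi_n(t)-\psi(t)|\lesssim A^{1-x}B^x.$$
By (6), the range $|t|>L$ contributes $O(B)$ to $I$. Hence
$$E\Big|\gamma\int_{-L}^L\psi_n(t)\,dt-I\Big|\lesssim B+L\int_0^1A^{1-x}B^xdx\lesssim J. \tag{10}$$
Moreover $J\to0$: if $A\ge\sqrt B$ then $J\lesssim A$, and otherwise $J\lesssim L\sqrt B$.

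It remains to account for the estimated exponents. Rewrite (3) as
$$\tilde\theta_p=\hat Q\,p^{\kappa-1}(p/s)^{\hat\kappa-\kappa}\,\hat\gamma\int_{-L}^L\psi_n(t)e_t\,dt,\qquad e_t=(u_t/s)^{\gamma-\hat\gamma}(v_t/s)^{\hat\gamma-\gamma+\kappa-\hat\kappa}.$$
Since $1/n\le s\le1$, both $|\log(u_t/s)|$ and $|\log(v_t/s)|$ are at most $|t|$. On the event $\Delta\le\delta/4$, it follows that $|e_t-1|\le2\Delta|t|e^{\delta|t|/2}$.

Lemma 3 gives $E\psi_n(t)\lesssim e^{-\delta|t|}$, so $\int_{-L}^L\psi_n(t)|t|e^{\delta|t|/2}dt=O_P(1)$. Together with (10), this yields
$$\hat\gamma\int_{-L}^L\psi_n(t)e_t\,dt=I\{1+O_P(\Delta+J)\}.$$
By Lemma 2 and (M), $\theta_p=Q(p)p^{\kappa-1}I\{1+O(p^{\delta\wedge\nu})\}$. Divide and take logarithms. ∎

## 5. Proof of Theorem 2

Write $c_1=c(1,1)$.

**Lemma 4.** Let $k\to\infty$, $p\le k/n\to0$, $s\to0$ and $N\to\infty$. Put $A'=k^{-1/2}+(k/n)^\rho$. The inputs (4) satisfy $\hat\gamma-\gamma=O_P(A')$, $\hat\kappa-\kappa=O_P(A)$, $\hat C(s,s)=c_1s^\kappa\{1+O_P(A)\}$, and
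$$\log(\hat Q/Q(p))=(\hat\gamma-\gamma)\log d_n+O_P(A'). \tag{11}$$
Relation (11) holds for any choice of $\hat\gamma$.

*Proof.* Let $U_{(1)}<\dots<U_{(n)}$, so that $X_{(i)}=Q(U_{(i)})$. We have $nU_{(k+1)}=k+O_P(\sqrt k)$. Hence (M) gives (11) and
$$\hat\gamma=\gamma H_k+O_P((k/n)^\rho),\qquad H_k=\frac1k\sum_{i\le k}\log\frac{U_{(k+1)}}{U_{(i)}}.$$
By Rényi's representation, $H_k$ is distributed as the mean of $k$ independent standard exponentials. This proves the claim for $\hat\gamma$.

Now apply (8) on the diagonal, where $w(u,u)=u^\kappa$. It gives the claim for $\hat C(s,s)$ and, after integration,
$$S:=\int_{1/n}^s\hat C(u,u)\frac{du}u=\frac{c_1s^\kappa}\kappa\{1+O_P(A)\}.$$
Here the omitted interval $(0,1/n)$ contributes $O(n^{-\kappa})=O(s^\kappa/(ns))$. The claim for $\hat\kappa$ follows. ∎

### Part (a)

Put $s_0=k/n$, $W_i=U_i\vee V_i$ and $\phi(x)=(\log(1/x)-1)1\{x\le1\}$. Note that $\int_0^1\phi=0$ and $\int_0^1\phi^2=1$.

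**Linearization of $\hat\gamma$.** This step is classical. With $M(u)=\#\{i:U_i\le u\}$,
$$kH_k=\sum_i\log^+(s_0/U_i)+\int_{s_0}^{U_{(k+1)}}M(u)\frac{du}u .$$
The process $M(u)-nu$ oscillates by $O_P(k^{1/4})$ on intervals of length $O(\sqrt k/n)$ around $s_0$. So the last integral equals
$$nU_{(k+1)}-k+o_P(\sqrt k)=k-M(s_0)+o_P(\sqrt k).$$
Therefore
$$\sqrt k\,(\hat\gamma-\gamma)/\gamma=k^{-1/2}\sum_i\phi(U_i/s_0)+o_P(1). \tag{12}$$

**Linearization of $\hat\kappa$.** We have $\kappa-\hat\kappa=(\kappa S-\hat C(s,s))/S$. By (7),
$$\kappa S-\hat C(s,s)=\frac1n\sum_i\phi((W_i/s)^\kappa)+O_P\big(s^\kappa\{(ns)^{-1/2}+s^r\}\big).$$
As $\kappa>1$, the remainder is $o_P(s^\kappa N^{-1/2})$.

By (D), $P((W/s)^\kappa\le x)=c_1s^\kappa x\{1+O(s^r)\}$ uniformly in $x\le1$. So the summands have mean $O(s^{\kappa+r})$, variance $\sim c_1s^\kappa$ and fourth moment $O(s^\kappa)$. It follows that
$$\sqrt{c_1N}\,(\kappa-\hat\kappa)/\kappa=(c_1N)^{-1/2}\sum_i\phi((W_i/s)^\kappa)+o_P(1). \tag{13}$$
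The normalized sums in (12) and (13) have means tending to 0 and variances tending to 1. Both satisfy Lyapunov's condition.

**Asymptotic independence.** We first show that
$$C(s_0\wedge s,s)^2/(s_0s^\kappa)\to0. \tag{14}$$
If $s_0\ge s^{(1+\kappa)/2}$, the ratio is $O(s^\kappa/s_0)=O(s^{(\kappa-1)/2})$. Otherwise, multiply the bounds $C(s_0,s)\le s_0$ and $C(s_0,s)\lesssim s^\kappa(s_0/s)^\gamma$. The ratio is then $O(s^{\gamma(\kappa-1)/2})$. This proves (14).

Now truncate $\phi$ at a fixed level $\pm D$. By (14), the normalized mixed moment of the two truncated summands tends to zero. By Cauchy–Schwarz and the fourth-moment bounds, truncation changes this moment by $O(1/D)$, uniformly in $n$. So the covariance tends to zero, and (12) and (13) converge jointly to independent standard normal variables.

**The remainder.** Let
$$\sigma_n^2=\frac{\gamma^2\log^2d_n}{k}+\frac{\kappa^2\log^2(s/p)}{c_1N}.$$
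Lemma 4 gives $\hat\sigma_n/\sigma_n\to1$ in probability. Since $np=O(1)$ and $s\ge n^{-1/\kappa}$, we have $d_n\to\infty$ and $\log(s/p)\gtrsim L$. Hence $\Delta+A'=o_P(\sigma_n)$.

Next, $A\sim N^{-1/2}$ and $B/A\to0$, so $J=o(LA)=o(\sigma_n)$.

Finally, choose
$$\nu=\min\{r/(2r+\kappa),\ \rho/(2\rho+1)\}. \tag{15}$$
The conditions on $k$ and $N$ give $p^{\delta\wedge\nu}=o(k^{-1/2}+N^{-1/2})=o(\sigma_n)$. Theorem 1 and (11)–(13) now prove (a).

### Part (b)

Here $A\sim k^{-1/2}$, and $\log(A/B)=\delta L-\frac12\log k+o(1)\to\infty$. Thus $L\lesssim\log(A/B)+\log k$, which gives $J=o(k^{-1/2}\log k)$. Also $\log d_n\ge\log k-O(1)$. The other remainders are treated as in (a), and (11) and (12) give the limit. ∎

## 6. Proof of Theorem 3

### Upper bound

Take $\delta=\min(1-\gamma,\xi)$, and let $\delta_0$ be its value at $(\gamma_0,\kappa_0)$. Uniformly on $\mathcal P_n$,
$$A\asymp n^{-r/(2r+\kappa_0)},\qquad A'\asymp n^{-\rho/(2\rho+1)},\qquad B\asymp n^{-\delta_0}.$$
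If $\delta_0\ge r/(2r+\kappa_0)$, then $J\lesssim LA\lesssim A\log(1/p)$. Otherwise $\log(B/A)\asymp L$, and $J\lesssim B$.

With $\nu$ given by (15) at $\kappa_0$, we have $p^{\delta\wedge\nu}\lesssim A+A'+B$. Theorem 1 and Lemma 4 prove (a).

### Lower bound

From now on write $\gamma,\kappa$ for $\gamma_0,\kappa_0$. For finite measures, let $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

We use Le Cam's two-point bound. If $nH^2(P,P')\le1/4$, then the $n$-fold products are within total variation distance $1/2$. Under one of the two laws, any estimator of $\log\theta_p$ then errs by at least $\frac12|\log(\theta_p'/\theta_p)|$ with probability at least $1/4$.

It therefore suffices to construct, for each of the four terms in (5), such a pair in $\mathcal P_n$ whose separation has the order of that term. The first two pairs adapt the tail perturbation idea of Hall and Welsh [9]. Below, $\epsilon>0$ is a sufficiently small constant.

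**Completing a measure to a copula.** Let $\mu$ be a measure on $(0,\frac12]^2$ with mass $|\mu|$ and marginal densities $f_1,f_2\le\frac12$. Add to it

- the density $2(1-f_1(u))$ on $(0,\frac12]\times(\frac12,1)$;
- the density $2(1-f_2(v))$ on $(\frac12,1)\times(0,\frac12]$;
- the density $4|\mu|$ on $(\frac12,1)^2$.

The resulting law $C_\mu$ has uniform margins. For $f,f'\le\frac12$ we have $|\sqrt{1-f}-\sqrt{1-f'}|\le|\sqrt f-\sqrt{f'}|$. Also, taking marginals does not increase $H$. Hence
$$H^2(C_\mu,C_{\mu'})\le4H^2(\mu,\mu'). \tag{16}$$

Let $P_\mu$ be the law of $(U^{-\gamma},1/V)$ when $(U,V)\sim C_\mu$. It satisfies (M) with zero error. For $p\le\frac12$,
$$p\theta_p=\bar qp+\int_{\{v\le p\}}(Q(u)-\bar q)\,d\mu(u,v),\qquad\bar q=2\int_{1/2}^1Q(u)\,du. \tag{17}$$
Here $Q(u)=u^{-\gamma}$ and $\bar q<2^\gamma$, so $Q(u)-\bar q\asymp u^{-\gamma}$ on $(0,\frac12]$.

In every construction below, $c(1,1)\ge\frac18$ and $0\le c\le u\wedge v$ on the unit square for large $n$. By the choice of $K$, (D\*) then holds automatically when $u\vee v>\frac12$. We need only check it on $(0,\frac12]^2$.

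**The base law.** Let $\mu_0$ be carried by the diagonal, with density $f(u)=\kappa u^{\kappa-1}/8\le\frac14$ in the coordinate $u$. Then $C=c=(u\wedge v)^\kappa/8$ on $(0,\frac12]^2$. So $P_0:=P_{\mu_0}\in\mathcal P_n$, and
$$p\theta_p=\frac{\kappa p^a}{8a}+\bar q\Big(p-\frac{p^\kappa}8\Big). \tag{18}$$
The first term dominates when $a<1$.

For small $s,h>0$, put $G(u)=u\min(1,u/s)^h$ and $\ell=\log(s/p)$. In the next two constructions $\ell\asymp\log(1/p)$, and $h\ell\to0$ because $\varepsilon_n\to0$.

**1. Changing $\kappa$.** Take $s=n^{-1/(2r+\kappa)}$ and $h=\epsilon s^r$. Let $\mu'$ be the diagonal measure with distribution function $G(u)^\kappa/8$. Its density is at most $(1+h)/4$. The new parameters are
$$\kappa'=\kappa(1+h),\qquad c'(u,v)=s^{-\kappa h}(u\wedge v)^{\kappa'}/8,$$
and $s^{-\kappa h}\to1$.

Put $x=u\wedge v$. If $x\le s$, then $C'=c'$. If $x>s$, then
$$|C'-c'|=c'\{1-(s/x)^{\kappa h}\}\le c'\kappa h\log(x/s)\le c'\kappa\epsilon x^r/r .$$
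Thus $P_{\mu'}\in\mathcal P_n$ for large $n$.

The density ratio $d\mu'/d\mu_0$ equals 1 for $u>s$. For $u<s$ it equals
$$(1+h)(u/s)^{\kappa h}=1+O\big(h\{1+\log(s/u)\}\big).$$
By (16), $H^2(P_0,P_{\mu'})\lesssim h^2s^\kappa=\epsilon^2/n$.

The first term of (18) is multiplied by $(1+O(h))e^{-\kappa h\ell}$, and the second changes by $O(h\ell p^\kappa)$. Hence
$$|\log(\theta_p'/\theta_p)|\sim\kappa h\ell\asymp n^{-r/(2r+\kappa)}\log(1/p).$$

**2. Changing $\gamma$.** Take $s=n^{-1/(2\rho+1)}$ and $h=\epsilon s^\rho$. Let $P'$ be the law of $\big(G^{-1}(U)^{-\gamma},\,1/G^{-1}(V)\big)$ when $(U,V)\sim C_{\mu_0}$. The copula is unchanged, and the new marginal parameters are $\gamma'=\gamma/(1+h)$ and $d'=s^{\gamma'-\gamma}$.

The error in (M) vanishes for $u\le s$. For $u>s$ it is $1-(s/u)^{\gamma-\gamma'}\le\epsilon u^\rho/\rho$. So $P'\in\mathcal P_n$ for large $n$.

Compare the law of $(G^{-1}(U),G^{-1}(V))$ with $C_{\mu_0}$. The density ratio is 1 unless $x=u\wedge v<s$. In that case it equals $(1+h)(x/s)^{\kappa h}$ on the diagonal, and
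$$(1+h)(x/s)^h\,\frac{1-f(G(x))}{1-f(x)}$$
on the two off-diagonal rectangles. Both expressions are $1+O(h\{1+\log(s/x)\})$. Hence $H^2(P_0,P')\lesssim h^2s=\epsilon^2/n$.

Formula (17) applies with the new quantile function and the same $\bar q$. The first term of (18) is multiplied by $(1+O(h))e^{-(\gamma-\gamma')\ell}$, and the second is unchanged. Hence
$$|\log(\theta_p'/\theta_p)|\sim\gamma h\ell\asymp n^{-\rho/(2\rho+1)}\log(1/p).$$

**3. A rare ray with very large $X$.** Let $z=\epsilon/n$. Obtain $\mu'$ by adding to $\mu_0$ the image of $z\mu_0$ under $(u,u)\mapsto(zu,u)$. The added marginal densities are at most $\frac14$, so $C_{\mu'}$ is defined.

On $(0,\frac12]^2$ the added distribution function is $z\min(u/z,v)^\kappa/8$. This expression is homogeneous of degree $\kappa$, and it is at most $(u\wedge v)/8$ on the unit square. Thus $C'=c'$ on $(0,\frac12]^2$, and $P_{\mu'}\in\mathcal P_n$. By (16), $H^2(P_0,P_{\mu'})\le4z$.

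By (17), $p\theta_p$ increases by
$$z\int_0^p\{(zv)^{-\gamma}-\bar q\}f(v)\,dv\asymp z^{1-\gamma}p^a.$$
The separation is therefore of order $n^{-(1-\gamma)}$.

**4. A rare ray with very large $Y$.** Repeat construction 3 with the map $(u,u)\mapsto(u,zu)$. Membership in $\mathcal P_n$ and the Hellinger bound follow by symmetry. Now $p\theta_p$ increases by
$$z\int_0^{\min(p/z,1/2)}(u^{-\gamma}-\bar q)f(u)\,du\asymp z\min(p/z,\tfrac12)^a. \tag{19}$$
Since $p/z=O(1)$, this is of order $z^{1-a}p^a$. The separation is therefore of order $n^{-\xi}$.

Choosing for each $n$ the largest of the four separations proves (b).

For (c), we have $a\ge1$, so (18) gives $\theta_p\asymp1$. Use construction 4 with $z=\epsilon p$. Then $nH^2\le4\epsilon np\le\frac14$ for small $\epsilon$. By (19), $\theta_p$ increases by an amount bounded away from zero. ∎

## 7. Proof of Theorem 4

Write $s_0=k/n$.

### Part (a)

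Put
$$\hat m=\frac1n\sum_iX_i1\{R_i'\le k\},\qquad m_n=\frac1n\sum_iX_i1\{V_i\le s_0\}.$$
Take $V'$ as in Lemma 3, with $v=s_0$. By independence, Lemma 2, (9) and the inequality $|x^a-1|\le|x-1|$,
$$E|\hat m-m_n|\le E|m(V')-m(s_0)|\lesssim m(s_0)\big(k^{-1/2}+s_0^{\delta\wedge\nu}\big).$$
This is $o(m(s_0)/T_n)$, because $T_n/\sqrt k=s_0^{(\kappa-1)/2}\to0$.

For $2\le q<\beta/\gamma$, dominated convergence gives
$$s_0^{q\gamma-\kappa}E[U^{-q\gamma};V\le s_0]=q\gamma\int_0^\infty s_0^{-\kappa}C(s_0x,s_0)\,x^{-q\gamma-1}dx\to I_q<\infty .$$
Indeed, $s_0^{-\kappa}C(s_0x,s_0)$ is $O(x^\beta)$ for $x\le1$ by assumption, and $O(x^{\gamma-\delta})$ for $x\ge1$ by Lemma 1.

The same limit holds with $(X/d)^q$ in place of $U^{-q\gamma}$. This follows from (M), since for fixed $u_0>0$ the event $\{U>u_0\}$ contributes $O(s_0)=o(s_0^{\kappa-q\gamma})$ to either expectation.

For $q>2$, the Lyapunov ratio of $m_n$ is therefore $O(T_n^{2-q})\to0$. Hence
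$$T_n\big(\hat m/m(s_0)-1\big)\xrightarrow{d}N(0,I_2/I^2).$$
Finally, Lemma 2 gives
$$\frac{\hat\theta_p}{\theta_p}=\frac{\hat m}{m(s_0)}\;d_n^{(\hat\gamma-\gamma)-(\hat\kappa-\kappa)}\,\{1+O(s_0^{\delta\wedge\nu})\},$$
and (1) follows.

### Part (b)

By (B5), $\lambda_*>0$. By (B1) and monotonicity,
$$c(x,1)\lesssim x^{q_0\gamma}\quad(x\le1),\qquad c(x,1)\lesssim x^{\gamma/2}\quad(x\ge1).$$
Also $c(x,1)\ge c(1,1)x^\kappa$ for $x\le1$. This forces $\kappa>2\gamma$, that is, $\xi<1-\gamma$. So
$$\delta=\min(\gamma/2,\xi,r)\ge\lambda_*$$
is admissible, and $c\lesssim w$.

We next check (D). For $v\le v_0$ small and $u<1$, apply (B2–3) with $t=1/v$. Up to a constant, it bounds $|C-c|$ by
$$v^rv^\kappa(u/v)^{\beta_1}\quad(u\le v),\qquad u^rv^\kappa(u/v)^{\beta_2-r}\quad(u>v).$$
Both bounds are at most $(u\vee v)^rw$, since $\beta_1\ge\gamma+\delta$ and $\beta_2-r\le\gamma-\delta$. In the remaining cases $u\vee v$ is bounded away from zero, and the bounds $C\le u\wedge v\lesssim w$ and $c\lesssim w$ suffice. The same estimates give the extra bound on $C$ in (a), with $\beta=q_0\gamma$.

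By (B4), $\log(u^\gamma Q(u))$ is Cauchy as $u\downarrow0$, with error $O(u^\rho)$ for every $\rho<-\rho_1$. So (M) holds with some $\rho>\lambda_*$. Since also $r>\lambda_*$, we may take $\nu=\lambda_*$.

By (B5), there is an $\epsilon>0$ such that
$$T_ns_0^{\lambda_*}+T_nn^{-\lambda_*/(\kappa+2\lambda_*)}+T_nk^{-1/2}=O(n^{-2\epsilon}). \tag{20}$$
By (B6), $T_n\Delta\log d_n=O_P(s_0^{(\kappa-1)/2}\log d_n)=o_P(1)$. All hypotheses of (a) therefore hold.

### Part (c)

Since $r>\lambda_*$ and $\delta\ge\lambda_*$, we have $J\lesssim Ln^{-\lambda_*/(\kappa+2\lambda_*)}$. Also $|\log(s/p)|\le L+\log d_n$ and $p^{\delta\wedge\nu}\le s_0^{\lambda_*}$. Theorem 1, (11), (B6) and (20) give
$$T_n\log(\tilde\theta_p/\theta_p)=O_P\big(Ln^{-2\epsilon}+s_0^{(\kappa-1)/2}\log d_n\big)=o_P(1).$$
If $\log(1/p)=O(L)$, the bound is $O_P(Ln^{-2\epsilon})=O_P(n^{-\epsilon})$. ∎

## 8. An example and the scope of the results

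Consider Example 1 of [1], with general $0<\gamma<1$ and $1<\kappa<1+\gamma$. Let $Z,E_1,E_2$ be independent, with $E_1,E_2$ uniform and $P(Z\le x)=x^\kappa$ on $[0,1]$. Set
$$X=(Z\wedge E_1)^{-\gamma},\qquad Y=(Z\wedge E_2)^{-\gamma}.$$
With $g(x)=x+x^\kappa-x^{1+\kappa}$, we have $Q(g(x))=x^{-\gamma}$. For $x\le y$,
$$C(g(x),g(y))=x^\kappa+(y^\kappa-x^\kappa)x+(1-y^\kappa)xy=x^\kappa+O(xy).$$
So (M) and (D\*) hold with $c=(u\wedge v)^\kappa$, $\rho=\kappa-1$ and $r=\min(\kappa-1,2-\kappa)$. Theorem 2 covers this whole family. Theorem 4(a) covers it whenever $\gamma<\frac12$, with $\beta=1$.

The hypotheses of [1] cover only part of the family. Letting $x\uparrow t$ in (B2–3) shows that their constants satisfy $\kappa-1\le\beta_2-r$, while (B5) requires $r>\beta_2(1-\gamma)$. Together these force $\kappa<1+\gamma^2$. This excludes the values $\gamma=0.4$, $\kappa=4/3$ simulated in the arXiv version of [1]. Theorem 4(a) proves (1) for those values.

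The present results have the following limitations.

- The optimal thresholds depend on $r,\rho,\kappa$. Data-driven threshold selection is not treated.
- The matching lower bound is proved for (D\*), not for every value of $\delta$ in (D).
- When the logarithmic terms dominate (5), Theorem 2 gives normality within an arbitrarily slowly diverging factor of the minimax rate. Otherwise it can lose a further factor $\log(1/p)$.
- As in the theorem of [1], models with $I=\infty$, such as the Gaussian copula, are not covered.
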